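\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasi-$F$-heights via weights and derivations]{Quasi-$F^e$-split and quasi-$F$-regular heights via weights and derivations}
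\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Takamatsu and Yoshikawa determining the quasi-$F^e$-split and quasi-$F$-regular heights of rational double points, and we correct two values in its statement. All types are treated by one proposition, which describes how Frobenius changes the pole order of a class in the local cohomology of Witt vectors. We also give a short proof of their equality $\sht^\infty=\sht^{\reg}$ for non-$F$-pure Gorenstein graded rings, and we remove the grading hypothesis over a perfect field.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-$F$-splitting, due to Yobuko \cite{Yob}, weakens $F$-splitting by means of Witt vectors. Tanaka, Witaszek and Yobuko \cite{TWY} extended it to iterates of Frobenius and defined quasi-$F$-regularity. Each notion has a height, namely the length of the Witt vectors that it requires. We use the formulation of \cite{TY}.

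\begin{definition}
Let $(R,\m)$ be an $F$-finite Gorenstein local ring of characteristic $p>0$ and dimension $d$. For $h,e\ge1$ and $c\in R$, let $Q^{e,c}_{R,h}$ be the pushout of
\[
R\xleftarrow{\ \Res\ }W_h(R)\xrightarrow{\ [c]F^e\ }F^e_*W_h(R),
\]
and let $\Phi^{e,c}_{R,h}\colon H^d_\m(R)\to H^d_{W_h(\m)}(Q^{e,c}_{R,h})$ be the induced map.
\begin{itemize}
\item $R$ is \emph{$h$-quasi-$F^e$-split} if $\Phi^{e,1}_{R,h}$ is injective. The infimum of such $h$ is $\sht^e(R)$. Put $\sht:=\sht^1$ and $\sht^\infty:=\sup_e\sht^e$.
\item $R$ is \emph{$h$-quasi-$F$-regular} if, for each $c\in R^\circ$, some $\Phi^{e,c}_{R,h}$ is injective. The infimum of such $h$ is $\sht^{\reg}(R)$.
\end{itemize}
\end{definition}

One always has $\sht\le\sht^2\le\cdots\le\sht^\infty\le\sht^{\reg}$. Takamatsu and Yoshikawa asked about the last inequality.

\begin{question}[{\cite[Question 1.2]{TY}}]\label{question}
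Does $\sht^\infty=\sht^{\reg}$ hold for every isolated Gorenstein singularity that is not $F$-pure?
\end{question}

Their first main theorem computes all these heights for rational double points (RDPs). The taut RDPs are strongly $F$-regular \cite{Hara}, so only the non-taut ones in Artin's list \cite{Artin} are at issue. These are the rings $k[[x,y,z]]/(f)$, with $k$ perfect, where either $f$ is of type $E$ and appears in Table~\ref{tab:heights}, or $p=2$, $n\ge2$ and
\[
D^r_{2n}\colon\ f=z^2+x^2y+xy^n+g,\qquad
D^r_{2n+1}\colon\ f=z^2+x^2y+y^nz+g.
\]
Here $g=0$ for $r=0$, and $g=xy^{n-r}z$ for $1\le r\le n-1$. Our main purpose is to give a simpler proof of that theorem, in the following form.

\begin{theoremA}[cf.~{\cite[Theorem 2.6]{TY}}]\label{thm:A}
The non-taut RDPs have the following heights.
\begin{enumerate}
\item In type $E$ they are listed in Table~\ref{tab:heights}. We have $\sht^e=\sht^\infty$ for all $e\ge2$, except that $\sht^2=3$ for $E_8^3$ in characteristic $2$.
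\item For $D^0_{2n}$ and $D^0_{2n+1}$, all the heights equal $\lceil\log_2n\rceil+1$.
\item For $D^r_{2n}$ and $D^r_{2n+1}$ with $r\ge1$, put $m:=n-r$. Then
\begin{align*}
\sht^e&=\min\bigl\{h\ge1\bigm|2^{h-1}\ge\min\{n,\ (1-2^{-e})(2m-1)\}\bigr\},\\
\sht^{\reg}&=\min\{\lceil\log_2m\rceil+2,\ \lceil\log_2n\rceil+1\}.
\end{align*}
In particular $\sht=\lceil\log_2m\rceil+1$, and the following hold.
\begin{itemize}
\item If $m=1$, then $\sht^\infty=1$ and $\sht^{\reg}=2$.
\item If $m>1$, then $\sht^e=\sht$ for $e<e_0$, and $\sht^e=\sht^\infty=\sht^{\reg}$ for $e\ge e_0$. Here $e_0=2$ if $m$ is a power of $2$. Otherwise $e_0$ is the least $e\ge2$ with
\begin{equation}\label{eq:e0}
2^{\lfloor\log_2m\rfloor+e}-(2^e-1)m+2^{e-1}-1<0.
\end{equation}
\end{itemize}
\end{enumerate}
\end{theoremA}

This agrees with the statement in \cite{TY} except for two values. That statement gives $\sht^{\reg}=1$ when $m=1$, and $\sht^2=4$ for $E_8^3$. Remark~\ref{rem:corrections} shows directly that both must be changed.

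The proof in \cite{TY} rests on Yoshikawa's Fedder-type criteria and on the values of $\sht$ found in \cite{KTY}. It uses test ideals, an analysis of multinomial expansions in type $D$, and twenty certificates in type $E$, which involve powers such as $f^{1023}$. We need none of these. We attach an integer weight to each class in $H^2_\m(W_h(R))$. Frobenius multiplies the weight by $p$ unless the class produces a derivation of negative degree on the quasi-homogeneous RDP of the same Dynkin type, and such derivations are easy to list. It follows that Frobenius acts on weights by an explicit function, and every height is read off by iterating this function.

The closest earlier computations are those of Matsumoto \cite[Section 4]{Mat}, who evaluates Frobenius on explicit \v{C}ech classes of Witt vectors, and of Liedtke, Martin and Matsumoto \cite{LMM}, who determine the Frobenius-nilpotent classes. It is noted in \cite{TY} that $\sht^\infty$ can be recovered from \cite{LMM}. We share their \v{C}ech description but use none of their computations. Our weight is modelled on the Brylinski--Kato filtration in ramification theory, and the passage from Witt vectors to derivations is modelled on Kato's refined Swan conductor \cite{Kato}.

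The second main theorem of \cite{TY} is case (1) of the next result. Case (2) answers Question~\ref{question} for reduced singularities over a perfect field, with no grading.

\begin{theoremA}[cf.~{\cite[Theorem 3.1]{TY}}]\label{thm:B}
Let $(R,\m)$ be a reduced $F$-finite Gorenstein local ring that is not $F$-pure and has $F$-rational punctured spectrum. Suppose that one of the following holds.
\begin{enumerate}
\item $R=S_{S_+}$ for an $F$-finite Noetherian $\Z_{\ge0}$-graded ring $S$ such that $S_0=k$ is a field.
\item $R$ contains a perfect field $k$ over which $R/\m$ is finite.
\end{enumerate}
Then $\sht^\infty(R)=\sht^{\reg}(R)$.
\end{theoremA}

\section{The heights of RDPs}

We first express the heights through the action of Frobenius on local cohomology. We then describe this action for RDPs and deduce Theorem~\ref{thm:A}.

\subsection{Criteria in terms of local cohomology}

\begin{convention}\label{conv:general}
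Let $(R,\m)$ be a reduced $F$-finite Gorenstein local ring of dimension $d\ge1$ with $F$-rational punctured spectrum. Put $H_h:=H^d_{W_h(\m)}(W_h(R))$. As $R$ is Cohen--Macaulay, there are exact sequences
\begin{equation}\label{eq:exact}
0\to F_*H_{h-1}\xrightarrow{V}H_h\xrightarrow{\Res}H_1\to0.
\end{equation}
In particular $H_h$ is an Artinian $W_h(R)$-module. Let $\pi\colon H_h\to H_{h-1}$ be the map that forgets the last Witt coordinate. The maps $V$, $\Res$ and $\pi$ commute with $F$. Define the submodule
\[
T_h:=\{\alpha\in H_h\mid\text{for some $c\in R^\circ$, we have $[c]F^e\alpha=0$ for all $e\ge0$}\}.
\]
Thus $T_1$ is the tight closure of zero in $H^d_\m(R)$. We use the standard fact that $T_1$ has finite length when the punctured spectrum is $F$-rational (see \cite{Smith}).
\end{convention}

The following criteria belong to the theory developed in \cite{TWY} and \cite[Section 3]{KTTWYY3}. We include the proof.

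\begin{lemma}\label{lem:criteria}
\begin{enumerate}
\item $T_h$ has finite length, and $F^{-1}(T_h)=T_h$.
\item $R$ is $h$-quasi-$F^e$-split if and only if $\Res$ kills $\Ker(F^e\colon H_h\to H_h)$.
\item $R$ is $h$-quasi-$F$-regular if and only if $\Res(T_h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Res(T_h)\subset T_1$. Since $[c]F^eV=V[c^p]F^e$, we also have $V^{-1}(T_h)\subset T_{h-1}$. So $T_h$ has finite length by \eqref{eq:exact} and induction. Every element of $H_h$ is killed by some $[c]$ with $c\in R^\circ$, whence $F^{-1}(T_h)=T_h$. This proves (1). Fix $c_0\in R^\circ$ with $[c_0]T_h=0$.

Top local cohomology is right exact, so it preserves pushouts. Hence
\[
\Ker\Phi^{e,c}_{R,h}=\Res\bigl(\Ker([c]F^e\colon H_h\to H_h)\bigr).
\]
Taking $c=1$ gives (2), and taking $c=c_0$ gives the ``only if'' part of (3).

For the converse, fix $c\in R^\circ$ and put $K_e:=\{\alpha\mid[c]F^e\alpha\in T_h\}$. If $\alpha\in K_{e+1}$, then $F([c]F^e\alpha)=[c^p]F^{e+1}\alpha\in T_h$, so $\alpha\in K_e$ by (1). Thus the submodules $K_e$ decrease, and so they stabilize. Their intersection is killed by every $[c_0c]F^e$ and therefore lies in $T_h$. Hence $\Ker([c]F^e)\subset T_h$ for $e\gg0$.
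\end{proof}

\subsection{Weights and the action of Frobenius}

\begin{convention}
For the rest of this section, $R=k[[x,y,z]]/(f)$ is a non-taut RDP. Write $f=f_0+g$, where $f_0$ is the equation of the same Dynkin type with $r=0$. Put
\[
G:=k[x,y,z]/(f_0),\qquad J:=(f_0,\partial_xf_0,\partial_yf_0,\partial_zf_0)\subset k[x,y,z].
\]
Table~\ref{tab:data} specifies degrees for $x,y,z$, a distinguished variable $v$ and an integer $\rho$. The following properties are visible in each row.
\begin{itemize}
\item[(P1)] $f_0$ is homogeneous of degree $d_0:=2\deg z=\deg x+\deg y+\deg z-1$.
\item[(P2)] $\partial_vf_0=0$ and $\deg v=p\rho+1$. The other two variables have degrees divisible by $p$.
\item[(P3)] $J$ has finite colength. In particular, $G$ is a normal domain.
\end{itemize}
If $g\ne0$, then $g$ is a monomial and $\delta:=\deg g-d_0$ is positive. If $g=0$, put $\delta:=\infty$. Let $\Gamma\subset\Z_{\ge0}$ be the monoid generated by the degrees of $x,y,z$.
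\end{convention}

\begin{table}[ht]
\caption{Graded data. The last column is explained in Section~\ref{ss:heights}.}\label{tab:data}
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$p$&type&$f_0$&$\deg(x,y,z)$&$v$&$\rho$&$J$&$w:\mu_w$\\ \hline
2&$D_{2n}$&$z^2+x^2y+xy^n$&$(2n-2,2,2n-1)$&$z$&$n-1$&$(x^2+nxy^{n-1},y^n,z^2)$&$w:y^{n-1-w}$\\
2&$D_{2n+1}$&$z^2+x^2y+y^nz$&$(2n-1,2,2n)$&$x$&$n-1$&$(x^2+ny^{n-1}z,y^n,z^2)$&$w:y^{n-1-w}$\\
2&$E_6$&$z^2+x^3+y^2z$&$(4,3,6)$&$y$&1&$(x^2,y^2,z^2)$&$1{:}\,1$\\
2&$E_7$&$z^2+x^3+xy^3$&$(6,4,9)$&$z$&4&$(x^2+y^3,xy^2,z^2)$&$1{:}\,x,\ 2{:}\,y,\ 4{:}\,1$\\
2&$E_8$&$z^2+x^3+y^5$&$(10,6,15)$&$z$&7&$(x^2,y^4,z^2)$&$1{:}\,y^2,\ 2{:}\,x,\ 4{:}\,y,\ 7{:}\,1$\\ \hline
3&$E_6$&$z^2+x^3+y^4$&$(4,3,6)$&$x$&1&$(x^3,y^3,z)$&$1{:}\,1$\\
3&$E_7$&$z^2+x^3+xy^3$&$(6,4,9)$&$y$&1&$(x^3,y^3,z)$&$1{:}\,1$\\
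3&$E_8$&$z^2+x^3+y^5$&$(10,6,15)$&$x$&3&$(x^3,y^4,z)$&$1{:}\,y,\ 3{:}\,1$\\ \hline
5&$E_8$&$z^2+x^3+y^5$&$(10,6,15)$&$y$&1&$(x^2,y^5,z)$&$1{:}\,1$\\ \hline
\end{tabular}
\end{table}

Since $R=k[[x,y]]\oplus k[[x,y]]z$, each $a\in R_{xy}$ has a unique expansion in the monomials $x^iy^jz^l$ with $i,j\in\Z$ and $l\in\{0,1\}$. Let $|a|$ be minus the least degree of a monomial occurring in $a$, with $|0|=-\infty$. Eliminating $z^2$ by means of $f$ either preserves degrees or raises them by $\delta$. So $|\cdot|$ defines a multiplicative filtration, whose associated graded ring is $G_{xy}$.

Let $L$ be the $k$-span of the monomials with $i,j<0$, so that $R_{xy}=(R_x+R_y)\oplus L$. By (P1), we have $|z/xy|=1$ and $|a|\in1+\Gamma$ for $0\ne a\in L$.

For $a=(a_0,\dots,a_{h-1})\in W_h(R_{xy})$, put
\[
|a|:=\max_i\ p^{h-1-i}|a_i|.
\]
Recall that Witt addition and subtraction are \emph{isobaric}: if the $j$-th coordinates have degree $p^j$, then the $i$-th coordinate of the result is homogeneous of degree $p^i$. Multiplication is isobaric in each factor. Hence the vectors with $|a|\le w$ form a $W_h(R)$-submodule. We now use the \v{C}ech description
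\[
H_h=W_h(R_{xy})/\bigl(W_h(R_x)+W_h(R_y)\bigr).
\]

\begin{lemma}\label{lem:normal}
Every $a\in W_h(R_{xy})$ can be written as $a=b+c+a'$, where $b\in W_h(R_x)$, $c\in W_h(R_y)$, all coordinates of $a'$ lie in $L$, and $|b|,|c|,|a'|\le|a|$. The vector $a'$ depends only on the class of $a$ in $H_h$. The same holds with $G$ in place of $R$.
\end{lemma}

\begin{proof}
Distribute the monomials of $a_0$ to write $a_0=b_0+c_0+a_0'$ with $b_0\in R_x$, $c_0\in R_y$ and $a'_0\in L$. Then $a-[b_0]-[c_0]-[a_0']=Va''$ with $|a''|\le|a|$, and we apply induction to $a''$. For uniqueness, $a_0'$ is determined by the image of the class in $H_1\cong L$. Subtract $[a_0']$, and use induction and the injectivity of $V$ in \eqref{eq:exact}.
\end{proof}

We call $a'$ the \emph{normal form} of the class $\alpha$ of $a$. The \emph{weight} of $\alpha$ is $\wt\alpha:=|a'|$ if $\alpha\neq0$, and $\wt0:=0$. Nonzero weights lie in $\bigcup_{i\ge0}p^i(1+\Gamma)$. The classes of weight at most $w\ge0$ form a submodule, and
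\[
\wt V\alpha=\wt\alpha,\qquad \wt F\alpha\le p\wt\alpha.
\]
The defect in the last inequality is governed by the following derivations.

\begin{lemma}\label{lem:derivation}
Every homogeneous $k$-derivation $D$ of $G$ of negative degree has the form $\mu\,\partial_v$ for a homogeneous polynomial $\mu$.
\end{lemma}

\begin{proof}
Let $s,t$ be the variables other than $v$. The relation $(\partial_sf_0)Ds+(\partial_tf_0)Dt=0$ has degree less than $d_0$, so it holds in $k[x,y,z]$. The two partial derivatives are nonzero and coprime by (P2) and (P3). Hence $\partial_tf_0$ divides $Ds$. But $\partial_tf_0$ has degree $\deg s+\deg v-1\ge\deg s$. Thus $Ds=0$, and likewise $Dt=0$.
\end{proof}

To produce derivations we use a classical result of Serre (\cite[\S7]{Serre}; see also \cite[I.3.11]{Ill}). For an $\mathbb F_p$-algebra $B$, the map
\begin{equation}\label{eq:serre}
W_h(B)\to\Omega^1_B,\qquad b\mapsto\sum_{i=0}^{h-1}b_i^{p^{h-1-i}-1}\,db_i
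\end{equation}
is additive and kills $FW_h(B)$. If $B$ is a function field over a perfect field, its kernel is exactly $FW_h(B)$.

\begin{proposition}\label{prop:key}
Let $\alpha\in H_h$ have weight $w>0$.
\begin{enumerate}
\item If $w\le\rho$, then $\wt F\alpha\le\max\{pw-\delta,0\}$.
\item If $w>\rho$, then $\wt F\alpha=pw$.
\item Suppose that $w\le\rho$, that $g\ne0$, and that $\mu\,\partial_vg\notin J$ for every nonzero homogeneous polynomial $\mu$ of degree $p(\rho-w)$. Then $\wt F\alpha=pw-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be the normal form of $\alpha$.

\smallskip\noindent\textbf{Proof of (1).}
Write $\alpha=\sum_u[u]+V\beta$, where $u$ runs over the terms of $a_0$ and $\wt\beta\le w$. By induction on $h$, it is enough to bound the weight of $F[u]=[u^p]$. Put $s:=|u|$, so that $p^{h-1}s\le w$.

Let $A_j\subset R_{xy}$ consist of the elements whose monomials all have degree in $\{-j,-j+\delta,-j+2\delta,\dots\}$. Then $A_jA_{j'}\subset A_{j+j'}$. So the Witt vectors whose $i$-th coordinate lies in $A_{p^{i+1}s}$ for all $i$ form a group. This group contains $[u^p]$, and the procedure of Lemma~\ref{lem:normal} stays inside it. Hence the normal form $u'$ of $[u^p]$ satisfies $u'_i\in A_{p^{i+1}s}\cap L$.

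By (P2), every element of $1+\Gamma$ not exceeding $p\rho$ is congruent to $1$ modulo $p$. As $p^{i+1}s\le p\rho$, no monomial of $L$ has degree $-p^{i+1}s$. Therefore $|u_i'|\le p^{i+1}s-\delta$ for all $i$, and so $|u'|\le pw-\delta$.

\smallskip\noindent\textbf{Proof of (2).}
We assume that $\wt F\alpha<pw$ and show that $w\le\rho$. By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:split}
Fa=b+c+a',\qquad b\in W_h(R_x),\quad c\in W_h(R_y),\quad|b|,|c|\le pw,\quad|a'|<pw.
\end{equation}
Let $\bar a\in W_h(G_{xy})$ have as $i$-th coordinate the part of $a_i$ of degree $-w/p^{h-1-i}$. It is a nonzero normal form. Define $\bar b\in W_h(G_x)$ and $\bar c\in W_h(G_y)$ in the same way, with $pw$ in place of $w$. As addition is isobaric, $F\bar a=\bar b+\bar c$.

Let $K$ be the fraction field of $G$. We claim that $\bar b\notin FW_h(K)$. Otherwise $\bar b=Fb^*$ and $\bar c=F(\bar a-b^*)$ for some $b^*\in W_h(K)$. Normality of $G$ gives $b^*\in W_h(G_x)$ and $\bar a-b^*\in W_h(G_y)$. Then $\bar a$ represents the zero class, contrary to the uniqueness of normal forms.

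Consider the bracket $\{s,t\}:=\det\bigl(\partial(f,s,t)/\partial(x,y,z)\bigr)$ on $R_{xy}$. To a Witt vector $q$ we attach the derivation
\[
D_q:=\sum_iq_i^{p^{h-1-i}-1}\{q_i,-\}.
\]
This construction factors through \eqref{eq:serre}, so it is additive in $q$ and kills the image of $F$. Make the same definition over $K$, using $f_0$. There the bracket is a nonzero alternating form on the two-dimensional space $\Omega^1_K$, so it is nondegenerate. By the claim and Serre's result, $D_{\bar b}\neq0$.

Now $D_{\bar b}=-D_{\bar c}$ maps $G$ into $G_x\cap G_y=G$. The bracket has degree $-1$ by (P1), so $D_{\bar b}$ is homogeneous of degree $N:=-pw-1$. Lemma~\ref{lem:derivation} gives
\begin{equation}\label{eq:mu}
D_{\bar b}=\mu\,\partial_v,\qquad\mu\ne0,\qquad\deg\mu=\deg v+N=p(\rho-w).
\end{equation}
In particular $w\le\rho$.

\smallskip\noindent\textbf{Proof of (3).}
By (1), we have \eqref{eq:split} and \eqref{eq:mu}, with $|a'|\le pw-\delta$. We assume that this inequality is strict and show that $\mu\,\partial_vg\in J$.

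Let $\xi\in\{x,y,z\}$. For any Witt vector $q$, the monomials of $D_q\xi$ have degree at least $\deg\xi-1-|q|$. Since $D_b+D_c=-D_{a'}$, the elements $D_b\xi\in R_x$ and $-D_c\xi\in R_y$ agree in degrees at most $\deg\xi+N+\delta$. Their common part in these degrees is therefore a polynomial $P_\xi$. Its component of degree $\deg\xi+N$ is $D_{\bar b}\xi=\mu\,\partial_v\xi$.

We have $\sum_\xi(\partial_\xi f)D_b\xi=0$ in $R_x$. So division by $f$, which is monic in $z$, gives a polynomial $Q$ with
\[
\sum_\xi P_\xi\,\partial_\xi(f_0+g)=Q\cdot(f_0+g)+(\text{terms of degree}>d_0+N+\delta).
\]
Take the component of degree $d_0+N+\delta$ and reduce modulo $J$. The product $Qg$ does not contribute, because $N<0$. What remains is $\mu\,\partial_vg\equiv0$.
\end{proof}

\subsection{Computation of the heights}\label{ss:heights}

The last column of Table~\ref{tab:data} lists the integers $w\le\rho$ in $\bigcup_ip^i(1+\Gamma)$. For each of them there is exactly one monomial $\mu_w$ of degree $p(\rho-w)$, which is listed as well. So the hypothesis of Proposition~\ref{prop:key}(3) says that the single term $\mu_w\partial_vg$ does not lie in $J$.

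\begin{proof}[Proof of Theorem~\ref{thm:A}]
We shall find, in each case, a nondecreasing function $\varphi$ on the set of weights such that $\wt F\alpha=\varphi(\wt\alpha)$ for all $h$ and all $\alpha\in H_h$. We first explain how $\varphi$ determines the heights.

A class $\alpha$ lies in $T_h$ if and only if the weights of the classes $F^e\alpha$ are bounded. Indeed, $T_h$ is $F$-stable and finitely generated, which gives one implication. For the other, $[x^w]$ kills every class of weight at most $w$, since it multiplies the normal form into $W_h(R_y)$. Next, $\Res\alpha\neq0$ implies $\wt\alpha\ge p^{h-1}$, with equality for $\alpha=[z/xy]$. As $\varphi$ is nondecreasing, Lemma~\ref{lem:criteria} yields
\begin{equation}\label{eq:heights}
\begin{aligned}
\sht^e&=\min\{h\ge1\mid\varphi^e(p^{h-1})\ne0\},\\
\sht^{\reg}&=\min\{h\ge1\mid\text{the sequence $(\varphi^e(p^{h-1}))_e$ is unbounded}\},
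\end{aligned}
\end{equation}
where $\varphi^e$ is the $e$-th iterate.

Parts (1) and (2) of Proposition~\ref{prop:key} give
\[
\varphi(w)=pw\quad\text{if }w>\rho,\qquad\varphi(w)=0\quad\text{if $w\le\rho$ and $pw\le\delta$}.
\]
Only the weights with $\delta/p<w\le\rho$ remain.

\smallskip\noindent\textbf{The case $r=0$.}
No weights remain, and every height equals the least $h$ with $p^{h-1}>\rho$. This proves (2) and the rows of Table~\ref{tab:heights} with $r=0$.

\smallskip\noindent\textbf{Type $D$ with $r\ge1$.}
Here $\rho=n-1$ and $\delta=2m-1$, so the remaining weights are $m\le w<n$. The term $\mu_w\partial_vg$ is $xy^{n-1-w+m}$ for $D_{2n}^r$, and $zy^{n-1-w+m}$ for $D^r_{2n+1}$. It is not in $J$, because the monomials $x^iy^jz^l$ with $i,l\le1$ and $j<n$ form a basis modulo $J$. Hence
\[
\varphi(w)=\begin{cases}\max\{2w-\delta,0\}&\text{if }w<n,\\ 2w&\text{if }w\ge n.\end{cases}
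\]
If $w\ge n$ or $w>\delta$, that is, if $w\ge\min\{n,2m\}$, the iterates of $w$ increase strictly. Otherwise they do not increase, and
\[
\varphi^e(w)=\max\{2^ew-(2^e-1)\delta,\,0\}.
\]
Since $X_e:=(1-2^{-e})\delta$ is not an integer, \eqref{eq:heights} gives the two formulas in (3).

The assertions for $e=1$ and for $m=1$ follow at once. Let $m>1$ and $l:=\lceil\log_2m\rceil$. The sequence $X_e$ increases from $m-\frac12$ towards $2m-1>2^l$, and $2^{l-1}<X_e<2^{l+1}$. So $\sht^e=l+1$ while $X_e<2^l$, and $\sht^e=\sht^{\reg}$ once $X_e>2^l$. If $m=2^l$, the latter happens exactly for $e\ge2$. Otherwise $l-1=\lfloor\log_2m\rfloor$, and $X_e>2^l$ reads
\[
2^{\lfloor\log_2m\rfloor+e}-(2^e-1)m+2^{e-1}<\tfrac12,
\]
which is equivalent to \eqref{eq:e0}. This proves (3).

\smallskip\noindent\textbf{Type $E$ with $r\ge1$.}
The remaining weights are listed in Table~\ref{tab:heights}. Apart from three entries marked $*$, each is followed by $\mu_w\partial_vg$, up to a nonzero scalar. None of these monomials lies in $J$. This is immediate when $J$ is a monomial ideal. For $E_7$ in characteristic $2$, the monomials have degrees $10$, $12$ and $16$, in which $J$ is spanned by $0$, $x^2+y^3$ and $x^2y+y^4$ respectively. Thus $\varphi(w)=pw-\delta$ for the unmarked entries.

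In the marked entries, $p=2$, $w\in\{2,4\}$ and $\varphi(w/2)=1$. Every class $\beta$ satisfies $\wt\beta\ge2\wt\pi\beta$. Equality holds if $\wt\beta\in\{2,4\}$: these numbers are not in $1+\Gamma$, so the last coordinate cannot realize the weight. For $\alpha$ of weight $w$ we obtain $\wt\pi F\alpha=\varphi(w/2)=1$. Consequently $\wt F\alpha\ge2$ and $\wt F\alpha\ne4$. Proposition~\ref{prop:key}(1) bounds $\wt F\alpha$ by $3$ for $E_7^3$ and $E_8^4$, and by $5$ for $E_8^3$. Since $3$ is not a weight for $E_7$ or $E_8$, and $5$ is not a weight for $E_8$, we get $\wt F\alpha=2$.

The resulting functions $\varphi$ are nondecreasing, and \eqref{eq:heights} gives the heights in the table. For example, for $E_8^3$ we have $4\mapsto2\mapsto1\mapsto0$ and $8\mapsto16\mapsto32\mapsto\cdots$. So $\sht=2$, $\sht^2=3$ and $\sht^3=\sht^{\reg}=4$. This proves (1).
\end{proof}

\begin{table}[ht]
\caption{Non-taut RDPs of type $E$. In every row $\sht^3=\sht^\infty$.}\label{tab:heights}
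\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|l|c|l|c|c|c|c|}
\hline
$p$&type&$f$&$\delta$&$w\mapsto\varphi(w)$ for $\delta/p<w\le\rho$&$\sht$&$\sht^2$&$\sht^\infty$&$\sht^{\reg}$\\ \hline
2&$E_6^0$&$z^2+x^3+y^2z$&$\infty$&&2&2&2&2\\
2&$E_6^1$&$z^2+x^3+y^2z+xyz$&1&$1\mapsto1\ (xz)$&1&1&1&2\\ \hline
2&$E_7^0$&$z^2+x^3+xy^3$&$\infty$&&4&4&4&4\\
2&$E_7^1$&$z^2+x^3+xy^3+x^2yz$&7&$4\mapsto1\ (x^2y)$&3&4&4&4\\
2&$E_7^2$&$z^2+x^3+xy^3+y^3z$&3&$2\mapsto1\ (y^4)$,\ \ $4\mapsto5\ (y^3)$&2&3&3&3\\
2&$E_7^3$&$z^2+x^3+xy^3+xyz$&1&$1\mapsto1\ (x^2y)$,\ \ $2\mapsto2\ (*)$,\ \ $4\mapsto7\ (xy)$&1&1&1&3\\ \hline
2&$E_8^0$&$z^2+x^3+y^5$&$\infty$&&4&4&4&4\\
2&$E_8^1$&$z^2+x^3+y^5+xy^3z$&13&$7\mapsto1\ (xy^3)$&4&4&4&4\\
2&$E_8^2$&$z^2+x^3+y^5+xy^2z$&7&$4\mapsto1\ (xy^3)$,\ \ $7\mapsto7\ (xy^2)$&3&4&4&4\\
2&$E_8^3$&$z^2+x^3+y^5+y^3z$&3&$2\mapsto1\ (xy^3)$,\ \ $4\mapsto2\ (*)$,\ \ $7\mapsto11\ (y^3)$&2&3&4&4\\
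2&$E_8^4$&$z^2+x^3+y^5+xyz$&1&$1\mapsto1\ (xy^3)$,\ \ $2\mapsto2\ (*)$,&1&1&1&3\\
&&&&$4\mapsto7\ (xy^2)$,\ \ $7\mapsto13\ (xy)$&&&&\\ \hline
3&$E_6^0$&$z^2+x^3+y^4$&$\infty$&&2&2&2&2\\
3&$E_6^1$&$z^2+x^3+y^4+x^2y^2$&2&$1\mapsto1\ (xy^2)$&1&1&1&2\\ \hline
3&$E_7^0$&$z^2+x^3+xy^3$&$\infty$&&2&2&2&2\\
3&$E_7^1$&$z^2+x^3+xy^3+x^2y^2$&2&$1\mapsto1\ (x^2y)$&1&1&1&2\\ \hline
3&$E_8^0$&$z^2+x^3+y^5$&$\infty$&&3&3&3&3\\
3&$E_8^1$&$z^2+x^3+y^5+x^2y^3$&8&$3\mapsto1\ (xy^3)$&2&3&3&3\\
3&$E_8^2$&$z^2+x^3+y^5+x^2y^2$&2&$1\mapsto1\ (xy^3)$,\ \ $3\mapsto7\ (xy^2)$&1&1&1&2\\ \hline
5&$E_8^0$&$z^2+x^3+y^5$&$\infty$&&2&2&2&2\\
5&$E_8^1$&$z^2+x^3+y^5+xy^4$&4&$1\mapsto1\ (xy^3)$&1&1&1&2\\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:corrections}
The need for the two corrections to \cite{TY} can be seen without weights.

In type $D$ with $m=1$, dividing $f$ by $x^2y^2$ gives $(z/xy)^2\equiv z/xy$ modulo $R_x+R_y$. So $H_1$ contains a nonzero class fixed by $F$. This class lies in $T_1$, and hence $\sht^{\reg}>1$.

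For $E_8^3$, the table in \cite{TY} gives $\sht=2$ and $\sht^\infty=4$, as ours does. But $\sht=2$ always implies $\sht^2\le3$. Indeed, by Lemma~\ref{lem:criteria}(2), the kernel of $F$ on $H_2$ lies in $VH_1$. Applying this twice shows that the kernel of $F$ on $H_3$ lies in $V^2H_1$. If $\alpha\in H_3$ and $F^2\alpha=0$, it follows that $F\pi\alpha=\pi F\alpha=0$, and so $\Res\alpha=0$.
\end{remark}

\section{On Question~\ref{question} for graded rings and over perfect fields}

The proof of Theorem~\ref{thm:B} uses only Lemma~\ref{lem:criteria}. In the graded case it is a degree argument, as in \cite[Corollary 4.19]{TWY} and \cite[Section 3]{TY}. Unlike the proof in \cite{TY}, it needs neither the sign of the $a$-invariant nor the exact range of degrees of $T_h$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A field is $F$-pure, so $\dim R\ge1$ and Convention~\ref{conv:general} applies. Let $\eta$ generate the socle of $H_1$. Every nonzero submodule of $H_1$ contains $\eta$. As $R$ is Gorenstein and not $F$-pure, $F$ is not injective on $H_1$, and hence $F\eta=0$.

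Suppose that $h:=\sht^\infty(R)<\sht^{\reg}(R)$. By Lemma~\ref{lem:criteria}(3), we have $\eta=\Res\alpha$ for some $\alpha\in T_h$. It is enough to find $\beta\in H_h$ and $e\ge1$ with
\[
\Res\beta=\eta,\qquad F^e\beta=0.
\]
Indeed, Lemma~\ref{lem:criteria}(2), applied to $\beta$ and its truncations, then gives the contradiction $\sht^e(R)>h$. In both cases, $T_h$ is an $F$-stable $W_h(k)$-module of finite length.

\smallskip\noindent\textbf{Case (1).}
The ring $W_h(S)$ is $\Z[1/p]$-graded, with $V^i[s]$ of degree $p^{-i}\deg s$ for homogeneous $s$ (see \cite[Section 7]{KTTWYY2}). For the induced grading of $H_h$, the map $\Res$ and the action of $W_h(k)$ preserve degrees, $F$ multiplies them by $p$, and $V$ divides them by $p$. The top graded piece $(H_1)_a$ is killed by $S_+$, so it equals $k\eta$. Let $\beta$ be the component of $\alpha$ of degree $a$. Then $\Res\beta=\eta$.

The class $F^e\beta$ is the component of $F^e\alpha\in T_h$ of degree $p^ea$. Only finitely many degrees occur in elements of $T_h$. So if $a\ne0$, then $F^e\beta=0$ for $e\gg0$. If $a=0$, then $F$ kills $(H_1)_0=k\eta$. By \eqref{eq:exact} and induction, $F^h$ kills $(H_h)_0$, which contains $\beta$.

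\smallskip\noindent\textbf{Case (2).}
We argue as in Fitting's lemma. Since $k$ is perfect, the kernels and images of the powers of $F$ are $W_h(k)$-submodules. Choose $e\ge1$ such that $F^eT_h=F^{2e}T_h$ and such that $F^e$ and $F^{2e}$ have the same kernel on $T_1$. Write $F^e\alpha=F^{2e}\gamma$ with $\gamma\in T_h$, and put $\beta:=\alpha-F^e\gamma$. Then $F^e\beta=0$. Moreover $F^{2e}\Res\gamma=F^e\eta=0$, so $F^e\Res\gamma=0$ and $\Res\beta=\eta$.
\end{proof}

\end{document}
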